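\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Prop}[Theo]{Proposition}
\theoremstyle{definition}
\newtheorem{Defi}[Theo]{Definition}
\newtheorem{Exa}[Theo]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\sgr}{\langle\alpha,\beta\rangle}
\DeclareMathOperator{\hdp}{Hdep}

\begin{document}

\title[Positive Hilbert depth via shortest walks]
{Positive Hilbert depth in two variables via shortest walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R=\FF[X,Y]$ be graded by coprime positive degrees $\alpha$ and $\beta$.
Moyano-Fern\'andez and Uliczka described the Hilbert series of finitely
generated graded $R$--modules of positive depth by linear inequalities
attached to the numerical semigroup $\sgr$. We give a short proof of their
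theorem. The inequalities exclude closed walks of negative cost in a graph
on the integers, and the module is obtained from the costs of the cheapest
walks.
\end{abstract}

\maketitle

\section{Introduction and Review}

The purpose of this note is to give a short and self-contained proof of the
criterion for positive Hilbert depth in \cite[Thm.~3.13]{mu}.

Let $\FF$ be any field, let $R=\FF[X,Y]$ be graded by positive integers
$\deg(X)=\alpha$ and $\deg(Y)=\beta$, and put $\mm=(X,Y)$. All modules are
finitely generated graded $R$--modules. By a \emph{series} we mean an
element $H=\sum_n h_nt^n$ of $\ZZ[\![t]\!][t^{-1}]$, and we call it
\emph{nonnegative} if all $h_n\ge 0$. The \emph{Hilbert series} of a module
$M$ is $H_M=\sum_n(\dim_\FF M_n)\,t^n$. Its \emph{depth} is the grade of
$\mm$ on $M$, taken to be infinite for $M=0$, and its \emph{Hilbert depth}
$\hdp(M)$ is the largest depth of a module $N$ with $H_N=H_M$. We need only
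two facts from commutative algebra:
\begin{itemize}
\item $(1-t^\alpha)(1-t^\beta)H_M$ is a Laurent polynomial
(Hilbert--Serre, \cite[Thm.~11.1]{am});
\item a module has positive depth if and only if none of its nonzero
elements is annihilated by $\mm$ (\cite[Prop.~1.2.3]{bh}).
\end{itemize}

For the standard grading, Uliczka \cite{ju} determined the Hilbert depth in
any number of variables. For two variables of coprime degrees,
Moyano-Fern\'andez and Uliczka \cite{mu} proved that $\hdp(M)>0$ is
equivalent to a system $(\star)$ of linear inequalities for the coefficients
of $H_M$, indexed by what they call fundamental couples; this is
Theorem~\ref{main} below. For sufficiency they reduce to dimension one and
then subtract shifts of $1/(1-t^\alpha)$ and $1/(1-t^\beta)$ one at a time.
To see that a suitable choice preserves $(\star)$, they extend the
inequalities to a larger class of couples by a recursive case analysis
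\cite[Thm.~3.26]{mu}. They later identified fundamental couples with the
turning points of lattice paths \cite{mu2}, and with Katth\"an they restated
the criterion in analogy with a result for bigraded rings
\cite[Sect.~6]{kmu}. We are not aware of a second proof of the criterion
itself.

Our proof finds the whole decomposition at once. In Section~2 we show that
positive Hilbert depth amounts to writing the Hilbert function as $f+g$ with
$f_n\le f_{n+\alpha}$ and $g_n\le g_{n+\beta}$. A truncation takes care of
finite generation, whatever the dimension of the module. Finding $g$ is a
shortest path problem for walks on $\ZZ$ with steps $+\alpha$ and $-\beta$,
and the only obstructions are closed walks of length $\alpha+\beta$. In
Section~3 we check that the turning points of such a walk form a fundamental
couple, which finishes the proof. The graph-theoretic tools are known and
are credited where they occur; the contribution of this note is their
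combination with the truncation argument. No result of \cite{mu},
\cite{mu2} or \cite{kmu} is assumed.

\section{Preliminary results}

\subsection{A decomposition criterion}

We say that a series $H$ \emph{splits} if $H=F+G$ for series
$F=\sum_n f_nt^n$ and $G=\sum_n g_nt^n$ with
\begin{equation}\label{split}
f_n\le f_{n+\alpha}\quad\text{and}\quad g_n\le g_{n+\beta}
\qquad\text{for all } n\in\ZZ .
\end{equation}
The series $F$ and $G$ need not be rational functions.

\begin{Prop}\label{dec}
Let $H$ be a series such that $Q=(1-t^\alpha)(1-t^\beta)H$ is a Laurent
polynomial. Then $H$ is the Hilbert series of a module of positive depth if
and only if $H$ splits.
\end{Prop}

\begin{proof}
Let $N$ have positive depth. As in \cite[Thm.~2.1 and Prop.~2.4]{mu},
consider the graded submodule $U$ of elements annihilated by a power of $X$.
Multiplication by $X$ is injective on $N/U$. Multiplication by $Y$ is
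injective on $U$: if $0\ne u\in U$ and $Yu=0$, then $\mm$ annihilates the
last nonzero term of $u,Xu,X^2u,\dots$. Hence $H_N=H_{N/U}+H_U$ is a
splitting.

Conversely, let $H=F+G$ be a splitting. The series $A=(1-t^\alpha)F$ and
$B=(1-t^\beta)G$ are nonnegative, and
\[
Q=(1-t^\beta)A+(1-t^\alpha)B .
\]
Choose $d$ such that $Q$ has no terms of degree $>d$. Let $A'$ and $B'$
consist of the terms of degree $\le d$ in $A$ and $B$, and define the
Laurent polynomial
\[
C=Q-(1-t^\beta)A'-(1-t^\alpha)B' .
\]
Since $C=(1-t^\beta)(A-A')+(1-t^\alpha)(B-B')$, it has no terms of degree
$\le d$. In degrees $>d$ it agrees with $t^\beta A'+t^\alpha B'$, because
$Q$, $A'$ and $B'$ have no terms there. Thus $A'$, $B'$ and $C$ are
nonnegative Laurent polynomials, and
\[
H=\frac{A'}{1-t^\alpha}+\frac{B'}{1-t^\beta}
 +\frac{C}{(1-t^\alpha)(1-t^\beta)} .
\]
This is the Hilbert series of a finite direct sum of shifted copies of
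$R/(Y)$, $R/(X)$ and $R$. No nonzero element of such a sum is annihilated
by $\mm$.
\end{proof}

\subsection{Walks and their cost}

From here on $\alpha$ and $\beta$ are coprime. A \emph{walk} of length
$\ell\ge0$ is a sequence of integers $x_0,\dots,x_\ell$ in which each step
is an \emph{ascent} $x\to x+\alpha$ or a \emph{descent} $x\to x-\beta$. It
is \emph{closed} if $x_\ell=x_0$. By coprimality every integer has the form
$a\alpha-b\beta$ with $a,b\ge0$, so there is a walk from any integer to any
other.

Fix a series $H=\sum_n h_nt^n$. The \emph{cost} of the ascent
$x\to x+\alpha$ is $h_{x+\alpha}-h_x$, every descent has cost $0$, and the
cost of a walk is the sum of the costs of its steps. The next proof is the
classical construction of a potential from shortest paths, see
\cite[Sect.~8.2]{sch}.

\begin{Prop}\label{pot}
If every closed walk has nonnegative cost, then $H$ splits.
\end{Prop}

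\begin{proof}
Choose $s$ with $h_n=0$ for all $n\le s$, and let $g_n$ be the least cost of
a walk from $s$ to $n$. This minimum exists: costs are integers, and if some
walk from $n$ to $s$ has cost $c$, then by hypothesis every walk from $s$ to
$n$ has cost at least $-c$. Appending one step to a cheapest walk shows that
\[
g_{n+\alpha}\le g_n+h_{n+\alpha}-h_n
\quad\text{and}\quad g_n\le g_{n+\beta} .
\]
With $f_n=h_n-g_n$ these are the inequalities \eqref{split}.

It remains to see that $f_n$ and $g_n$ vanish for $n\le s$. For such $n$,
take walks from $s$ to $n$ and from $n$ to $s$ that make all their descents
first. They never exceed $s$, so both have cost $0$. The first gives
$g_n\le0$ and the second gives $g_n\ge0$. Hence $g_n=f_n=0$.
\end{proof}

\subsection{Closed walks}

A closed walk with $a$ ascents and $b$ descents satisfies $a\alpha=b\beta$,
so $(a,b)=(k\beta,k\alpha)$ for some integer $k\ge0$. If $k=1$ we call it a
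\emph{loop}. That closed walks break up into loops is essentially a result
of Hartwig and Rosso \cite[Prop.~3.5]{hr}; the same graph, restricted to the
nonnegative integers, is used by Huang, Lau and Ono \cite[Sect.~6]{hlo} to
encode rational Dyck paths. The proof below is the discrete form of the
usual argument for L\'evy's universal chord theorem.

\begin{Lem}\label{loops}
If every loop has nonnegative cost, then so has every closed walk.
\end{Lem}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. For $k\ge1$, cut the
walk into $k$ blocks of $\alpha+\beta$ consecutive steps. There are $k\beta$
ascents in all, so some block has at most $\beta$ ascents and some block has
at least $\beta$. Slide a window of $\alpha+\beta$ consecutive steps from
one of these blocks to the other. Each move by one step changes the number
of ascents in the window by at most one. Hence some window contains exactly
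$\beta$ ascents and $\alpha$ descents, and so is a loop. Deleting it leaves
a shorter closed walk, and the two costs add up to the original cost.
\end{proof}

\section{The criterion for positive Hilbert depth}

\subsection{Gaps of the semigroup}

Let $\sgr=\{u\alpha+v\beta\mid u,v\in\ZZ_{\ge0}\}$. A \emph{gap} is a
nonnegative integer outside $\sgr$. We need one well-known fact about gaps,
cf.~\cite[Cor.~3.4]{mu}.

\begin{Lem}\label{gap}
For integers $0<a<\beta$ and $0<b<\alpha$, the number $|a\alpha-b\beta|$ is
a gap.
\end{Lem}

\begin{proof}
By symmetry we may assume $a\alpha\ge b\beta$. If
$a\alpha-b\beta=u\alpha+v\beta$ with $u,v\ge0$, then
$(a-u)\alpha=(b+v)\beta>0$. So $a-u$ is a positive multiple of $\beta$,
contrary to $a<\beta$.
\end{proof}

\subsection{The arithmetical condition}

\begin{Defi}[{\cite[Def.~3.10]{mu}}]\label{fund}
Let $I=(i_0,\dots,i_m)$ and $J=(j_0,\dots,j_m)$ be sequences of integers,
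where $m\ge0$, and put $i_{m+1}=i_0$. The pair $[I,J]$ is a
\emph{fundamental couple} if
\begin{enumerate}
\item[(0)] $i_0=0$;
\item[(1)] $i_1,\dots,i_m$ and $j_1,\dots,j_{m-1}$ are gaps, and
$j_0,j_m\le\alpha\beta$;
\item[(2)] for $0\le k\le m$, the difference $j_k-i_k$ is a positive
multiple of $\alpha$, and $j_k-i_{k+1}$ is a positive multiple of $\beta$;
\item[(3)] $|i_k-i_\ell|$ is a gap for $1\le k<\ell\le m$.
\end{enumerate}
We write $\mathcal F_{\alpha,\beta}$ for the set of fundamental couples.
\end{Defi}

In \cite{mu} the inequality $j_m\ge i_0$ is not required to be strict. This
makes no difference, since $j_m>i_m\ge0$.

\begin{Theo}[Moyano-Fern\'andez and Uliczka]\label{main}
Let the degrees $\alpha$ and $\beta$ of the variables of $R=\FF[X,Y]$ be
coprime, and let $M$ be a finitely generated graded $R$--module with
$H_M=\sum_n h_nt^n$. Then $\hdp(M)>0$ if and only if
\begin{equation}\tag{$\star$}
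\sum_{i\in I}h_{n+i}\le\sum_{j\in J}h_{n+j}
\qquad\text{for all } n\in\ZZ \text{ and all }
[I,J]\in\mathcal F_{\alpha,\beta}.
\end{equation}
\end{Theo}

We first record the easy direction.

\begin{Prop}\label{nec}
A series that splits satisfies $(\star)$.
\end{Prop}

\begin{proof}
By \eqref{split} and condition (2) we have $f_{n+i_k}\le f_{n+j_k}$ and
$g_{n+i_{k+1}}\le g_{n+j_k}$ for $0\le k\le m$. Add all these inequalities
and use $i_{m+1}=i_0$.
\end{proof}

\subsection{Fundamental couples and loops}

The next lemma expresses, in the language of walks, one direction of the
lattice path description of fundamental couples in
\cite[Sects.~3 and~4]{mu2}.

\begin{Lem}\label{couple}
If $H$ satisfies $(\star)$, then every loop has nonnegative cost.
\end{Lem}

\begin{proof}
The cost of a loop does not depend on which of its points is taken as the
start, so we start at its smallest point $n$. The loop then begins with an
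ascent and ends with a descent. It therefore consists of nonempty runs
\[
U_0,\ D_0,\ U_1,\ D_1,\ \dots,\ U_m,\ D_m ,
\]
where $U_k$ ascends from $n+i_k$ to $n+j_k$ and $D_k$ descends from $n+j_k$
to $n+i_{k+1}$. Here $i_0=i_{m+1}=0$, and all $i_k,j_k$ are nonnegative by
the choice of $n$. The costs along each $U_k$ telescope, so the loop has
cost
\[
\sum_{k=0}^m\bigl(h_{n+j_k}-h_{n+i_k}\bigr).
\]
It suffices to show that $[(i_k)_{k=0}^m,(j_k)_{k=0}^m]$ is a fundamental
couple.

Conditions (0) and (2) hold by construction. As the loop has only $\beta$
ascents and $\alpha$ descents, $j_0\le\alpha\beta$ and $j_m\le\alpha\beta$.
Each remaining number in (1) and (3) is the distance between the two ends
of a stretch of the loop:
\[
\begin{array}{cll}
i_k & \text{for the stretch } U_0,\dots,D_{k-1} & (1\le k\le m),\\[2pt]
j_k & \text{for the stretch } U_0,\dots,U_k & (1\le k<m),\\[2pt]
|i_k-i_\ell| & \text{for the stretch } U_k,\dots,D_{\ell-1}
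 & (1\le k<\ell\le m).
\end{array}
\]
Each of these stretches contains steps of both kinds and omits both $U_m$
and $D_m$. So it has $a$ ascents and $b$ descents with $0<a<\beta$ and
$0<b<\alpha$, and the distance $|a\alpha-b\beta|$ is a gap by
Lemma~\ref{gap}.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{main}]
By Hilbert--Serre and Proposition~\ref{dec}, $\hdp(M)>0$ if and only if
$H_M$ splits. If $H_M$ splits, it satisfies $(\star)$ by
Proposition~\ref{nec}. If $H_M$ satisfies $(\star)$, then every closed walk
has nonnegative cost by Lemmas~\ref{couple} and~\ref{loops}, and $H_M$
splits by Proposition~\ref{pot}.
\end{proof}

\begin{Exa}
For $\alpha=3$ and $\beta=5$, the loop
\[
0\to3\to6\to1\to4\to7\to2\to5\to0
\]
gives the couple $[(0,1,2),(6,7,5)]$ and the inequalities
\[
h_n+h_{n+1}+h_{n+2}\le h_{n+5}+h_{n+6}+h_{n+7}.
\]
For the Hilbert series $1+t+t^3+\sum_{n\ge6}t^n$ considered in
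\cite[Sect.~3]{mu}, the translate of this loop starting at $-1$ has cost
$-1$. Every module with this series therefore has depth $0$.
\end{Exa}

\subsection{Remarks}

i) We did not need to know in advance that $H$ is a Hilbert series. An
arbitrary series splits if and only if it satisfies $(\star)$. It is the
Hilbert series of a module of positive depth if and only if, in addition,
$(1-t^\alpha)(1-t^\beta)H$ is a Laurent polynomial.

\medskip
ii) The proof includes the case $\alpha=1$. There are then no gaps, the only
fundamental couple is $[(0),(\beta)]$, and $(\star)$ reads
$h_n\le h_{n+\beta}$.

\medskip
iii) The version for degrees $\delta\alpha$ and $\delta\beta$ with a common
factor $\delta$, given in \cite[Sect.~3.5]{mu}, follows as well.
Proposition~\ref{dec} does not use coprimality, and $H$ splits with respect
to $(\delta\alpha,\delta\beta)$ if and only if each of the series
$\sum_n h_{\delta n+r}t^n$, $0\le r<\delta$, splits with respect to
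$(\alpha,\beta)$. So the criterion is $(\star)$ with $i$ and $j$ replaced by
$\delta i$ and $\delta j$ in the subscripts.

\medskip
iv) A balanced couple $[I,J]$ in the sense of \cite{mu} determines a closed
walk through $i_0,j_0,i_1,j_1,\dots,j_m,i_0$, of cost
$\sum_{j\in J}h_j-\sum_{i\in I}h_i$. Closed walks are thus implicit in that
paper, and Lemmas~\ref{loops} and~\ref{couple} together reprove its main
technical result, \cite[Thm.~3.26]{mu}.

\end{document}
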